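\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title{Duality on generalized cuspidal edges via rolling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Honda, Naokawa, Saji, Umehara and Yamada proved that a generic real
analytic generalized cuspidal edge $f$ in $\R^3$ has an ``isometric
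dual'', with the same edge and the same first fundamental form.
We give a short proof. The differential of the dual is sought in the
form $R\,df$, where $R$ is a field of rotations, so the metric is
preserved by construction. The closedness of $R\,df$ is a Cauchy problem
for $R$ which does not degenerate at the singular points.
We also recover the classification of the isomers of $f$, the count of
their congruence classes, and the realization theorem for Kossowski metrics.
\end{abstract}
\maketitle

\section*{Introduction}

A cuspidal edge $f$ is not determined by its first fundamental form and
its singular set image $C$. In the generic real analytic case, Naokawa,
Umehara and Yamada \cite{NUY} found a second cuspidal edge $\check f$ with
the same data. With Honda and Saji \cite{HNSUY}, they extended this
duality to generalized cuspidal edges along the whole of $C$, and listed
all the surfaces that share these data. The purpose of this paper is to
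give a simpler proof of their Theorems I--IV.

\medskip
All maps, including diffeomorphisms, are real analytic.
We set $o:=(0,0)$ and $J:=[-l,l]$ ($l>0$), and call $J\times\{0\}$ the
\emph{axis} of the $uv$-plane. Unless we speak of germs at $o$, maps are
germs along the axis, and diffeomorphisms of the source preserve the axis.
For germs at $o$, they fix $o$.

A point is a \emph{generalized cuspidal edge point} of a map $f$ into
$\R^3$ if $f$ takes the form
\begin{equation}\label{eq:model}
(u,v)\longmapsto (u,v^2,v^3\alpha(u,v))
\end{equation}
in suitable local coordinates centered at that point and at its image.
If one can take $\alpha=1$, it is a \emph{cuspidal edge point}.
Cuspidal cross caps ($\alpha=u$) and $5/2$-cuspidal edges ($\alpha=v^2$)
are other examples. We call $f$ a (\emph{generalized}) \emph{cuspidal edge}
if the axis consists of such points. We always normalize $u$ so that the
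\emph{edge} $\gamma(u):=f(u,0)$ has unit speed, and we write $ds^2_f$ for
the first fundamental form.

The normal plane of $\gamma$ at $\gamma(u)$ cuts the surface in a curve
$t\mapsto\gamma(u)+t^2\mb x(u)+O(t^3)$ with $|\mb x(u)|=1$
(see Lemma \ref{lem:crit}). The vector $\mb x$ is the \emph{cuspidal
direction}. At a given point of the edge, it does not depend on the
parametrization of $f$. The \emph{singular curvature} and the
\emph{limiting normal curvature} are
\[
\kappa_s:=\gamma''\cdot\mb x,\qquad
\kappa_\nu:=\det(\gamma',\mb x,\gamma'').
\]
If $\gamma''\ne\mb 0$, we write $\mb x=\cos\theta\,\mb n-\sin\theta\,\mb b$,
where $\mb n$ and $\mb b$ are the principal normal and the binormal of
$\gamma$, and call $\theta\in(-\pi,\pi]$ the \emph{cuspidal angle}. Then
$\kappa_s=|\gamma''|\cos\theta$ and $\kappa_\nu=|\gamma''|\sin\theta$.
We say that $f$ is \emph{generic} if $\kappa_\nu$ has no zeros, that is,
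if $|\kappa_s|<|\gamma''|$.

Fix a unit speed embedding $\mb c:J\to\R^3$ with $\mb c(0)=\mb 0$,
curvature $\kappa>0$ and image $C$. We use the following classes:
\begin{itemize}
\item $\mc G(C)$ is the set of generalized cuspidal edges whose edge is
$\mb c(u)$ or $\mb c(-u)$;
\item $\mc G_*(C)$ is the set of its generic members;
\item $\mc G_{**}(C)$ is the set of its \emph{admissible} members, those
with $\max|\kappa_s|<\min\kappa$;
\item $\mc G_*(o,C)$ is the set of generic generalized cuspidal edge germs
at $o$, in arbitrary coordinates, sending $o$ to $\mb 0$ and the singular
set into $C$.
\end{itemize}

\begin{defi}
We say that $g$ is \emph{right equivalent} to $f$ if $g=f\circ\phi$, and
\emph{isometric} to $f$ if $ds^2_g=\phi^*ds^2_f$, for some diffeomorphism
$\phi$. An \emph{isomer} of $f\in\mc G(C)$ is a map $g\in\mc G(C)$ which
is isometric but not right equivalent to $f$. It is \emph{faithful} if
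the isometry $\phi$ can be chosen so that $f(u,0)$, $f\circ\phi(u,0)$ and
$g(u,0)$ run through $C$ in the same direction.
\end{defi}

The main theorem of \cite{HNSUY} reads as follows.

\begin{main}\label{I}
There is an involution $\mc I_C:f\mapsto\check f$ of $\mc G_*(C)$ such that
\begin{enumerate}
\item[(i)] $ds^2_{\check f}=ds^2_f$,
\item[(ii)] $\check f$ is a faithful isomer of $f$, and
\item[(iii)] $f$ and $\check f$ have opposite cuspidal angles.
\end{enumerate}
It induces an involution $\mc I_o$ of $\mc G_*(o,C)$, which extends the
duality of \cite{NUY}.
\end{main}

The known proofs follow two routes, both through the Cauchy--Kowalevski
theorem. In \cite{NUY,HNSUY}, the Janet--Cartan argument is adapted:
one chooses special coordinates, solves a system for the nine components
of $(g,g_u,g_v/v)$, and then verifies five identities in turn to see that
$g$ has the right metric. In Kossowski \cite{K} and in \cite{HNUY}, which
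treat germs at a point, one solves for a second fundamental form, and then
needs a fundamental theorem for surfaces with singularities. In
\cite{HNUY} this rests on special orthogonal coordinates and on coherent
tangent bundles.

We also use the Cauchy--Kowalevski theorem, but our unknown is the map
$R$ into $\SO(3)$ such that
\[
dg=R\,df.
\]
There are three scalar unknowns. The metric of $g$ is automatically that
of $f$, and a single identity, \eqref{eq:key}, shows that $R\,df$ is
closed. The equations hold in the given coordinates. We need no intrinsic
theory of singular metrics, and no integrability theorem beyond the
Poincar\'e lemma.

The field $R$ describes the \emph{rolling} of one surface on an isometric
one, which goes back to Ribaucour, Darboux and Bianchi. In particular,
equation \eqref{eq:closed} below, and the fact that it makes the angular
velocity tangent, are classical (see \cite[Section 2]{D}). So is the
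analogue of Theorem \ref{thm:bend} for regular surfaces (see \cite{E}).
The two choices of the cuspidal direction are those of \cite{NUY}.
Our contribution is to arrange the rolling equations as a determined
Cauchy problem for $R$, and to observe that its determinant does not
involve the area element.

Section \ref{sec:res} states Theorems II--IV. Section \ref{sec:gce}
describes generalized cuspidal edges in terms of their differentials.
Section \ref{sec:roll} contains the main argument and proves Theorems I
and II. Theorems III and IV are proved in Section \ref{sec:count}.
Section \ref{sec:K} applies the same argument to abstract metrics.

\section{Results}\label{sec:res}

The next three theorems are also from \cite{HNSUY}, whose numbering we keep.

\begin{main}\label{II}
There is an involution $\mc I^*_C:f\mapsto f_*$ of $\mc G_{**}(C)$ such that
\begin{enumerate}
\item $ds^2_{f_*}=ds^2_f$, and $f_*$ is an isomer of $f$ which is not faithful;
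\item $\mc I^*_C$ commutes with $\mc I_C$;
\item $\mc I^*_C$ induces an involution $\mc I^*_o$ of $\mc G_*(o,C)$,
which preserves first fundamental forms and commutes with $\mc I_o$;
\item every $g\in\mc G(C)$ isometric to $f$ is right equivalent to
$f$, $\check f$, $f_*$ or $\check f_*:=\mc I_C(f_*)$.
The same holds for $f,g\in\mc G_*(o,C)$.
\end{enumerate}
\end{main}

\begin{defi}
A \emph{symmetry of $ds^2_f$} is a diffeomorphism
$\phi\ne\operatorname{id}$ preserving $ds^2_f$.
A \emph{symmetry of $C$} is an element $T\ne\operatorname{id}$ of $\OO(3)$
preserving $C$. It is \emph{trivial} if it fixes $C$ pointwise. Otherwise
it is called \emph{positive} or \emph{negative}, according to the sign of
$\det T$.
\end{defi}

\begin{main}\label{III}
For a cuspidal edge $f\in\mc G_{**}(C)$, the maps
$f,\check f,f_*,\check f_*$ form four right equivalence classes if
$ds^2_f$ has no symmetry, and two classes otherwise.
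\end{main}

Two cuspidal edges $f,g\in\mc G(C)$ are \emph{congruent} if
$T(f(U))=g(U')$ for some $T\in\OO(3)$ and some small neighborhoods $U,U'$
of the axis. Here ``small'' means that the maps are topological embeddings
on them, singular only at cuspidal edge points with $v=0$.

\begin{main}\label{IV}
For a cuspidal edge $f\in\mc G_{**}(C)$, let $N_f$ be the number of
congruence classes among $f,\check f,f_*,\check f_*$.
\begin{enumerate}
\item If neither $C$ nor $ds^2_f$ has a symmetry, then $N_f=4$.
\item In all other cases $N_f\le2$.
\item $N_f=1$ holds exactly in the following cases:
\begin{enumerate}
\item $C$ is planar and has a non-trivial symmetry;
\item $C$ is planar and $ds^2_f$ has a symmetry;
\item $C$ has a positive symmetry and $ds^2_f$ has a symmetry.
\end{enumerate}
\end{enumerate}
\end{main}

In \cite{HNSUY}, assertion (1) excludes only the non-trivial symmetries
of $C$. Trivial ones must be excluded as well: if $C$ is planar, then
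$\check f$ is the mirror image of $f$ (cf.\ \cite[Corollary 5.4]{HNSUY}).

\section{Generalized cuspidal edges}\label{sec:gce}

The following criterion is known (cf.\ \cite[Proposition 4.3]{HHI}).
We include a proof.

\begin{lemma}\label{lem:crit}
A map $f$ with $|f_u(u,0)|=1$ is a generalized cuspidal edge if and only if
\begin{equation}\label{eq:N}
f_u\times f_v=vN
\end{equation}
for a nowhere vanishing map $N$. In this case $\nu:=N/|N|$ is a unit
normal field of $f$, and $\mb x=\nu\times f_u$ on the axis.
\end{lemma}

\begin{proof}
The condition says that each point of the axis is singular, and that some
$2\times2$ minor of $df$ has non-zero differential there. This is invariant
under changes of coordinates, and holds for \eqref{eq:model}.

Conversely, \eqref{eq:N} gives $f_v=\eta(u)f_u$ on the axis. Composing $f$
with the shear
\begin{equation}\label{eq:shear}
(u,v)\longmapsto(u-\eta(u)v,\,v)
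\end{equation}
changes neither $f_u$ nor $N$ on the axis, and makes $f_v$ vanish there.
Thus $f=\gamma(u)+v^2\xi(u,v)$, with $N=2\gamma'\times\xi$ on the axis.
The section by the normal plane at $\gamma(u)$ is
\[
\gamma+v^2\bigl(\xi-(\xi\cdot\gamma')\gamma'\bigr)+O(v^3)
=\gamma+\tfrac12v^2\,N\times\gamma'+O(v^3),
\]
which gives the formula for $\mb x$. In local coordinates $(x,y,z)$ of
$\R^3$ with $\gamma(u)=(u,0,0)$, we have $f=(u+v^2a_1,v^2a_2,v^2a_3)$,
where we may assume $a_2>0$. Taking $(u+v^2a_1,v\sqrt{a_2})$ as new
coordinates, we get $f=(u,v^2,v^2a(u,v))$. Replacing $z$ by $z-a(x,0)y$
yields \eqref{eq:model}.
\end{proof}

\begin{corollary}\label{cor:R}
Let $f$ be a generalized cuspidal edge. A map $g$ is a generalized
cuspidal edge with $ds^2_g=ds^2_f$ if and only if $dg=R\,df$ for a
$($necessarily unique$)$ map $R$ into $\SO(3)$. The cuspidal direction of
$g$ is then $R\mb x$.
\end{corollary}

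\begin{proof}
If $dg=R\,df$, then $ds^2_g=ds^2_f$ and $g_u\times g_v=vRN$, so
Lemma \ref{lem:crit} applies. Conversely, let $R$ be the rotation taking
$f_u$ to $g_u$ and $\nu$ to the corresponding normal of $g$. Writing
$ds^2_f=E\,du^2+2F\,du\,dv+G\,dv^2$, we have
\[
Ef_v=Ff_u+v|N|\,\nu\times f_u,\qquad v^2|N|^2=EG-F^2.
\]
The same relation holds for $g$ with the same coefficients, so $Rf_v=g_v$.
\end{proof}

\section{Rolling along the edge}\label{sec:roll}

Fix a generalized cuspidal edge $f$. For a map $R$ into $\SO(3)$, define
the angular velocities $P$ and $Q$ by
\[
R_u\mb w=R(P\times\mb w),\qquad R_v\mb w=R(Q\times\mb w)
\qquad(\mb w\in\R^3).
\]
The form $R\,df$ is closed, that is, $(Rf_u)_v=(Rf_v)_u$, if and only if
\begin{equation}\label{eq:closed}
Q\times f_u=P\times f_v.
\end{equation}
For every $R$, the equality $R_{uv}=R_{vu}$ gives $P_v-Q_u=P\times Q$,
and hence
\begin{equation}\label{eq:key}
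(P\cdot\nu)_v-(Q\cdot\nu)_u=P\cdot\nu_v-Q\cdot(\nu_u+P\times\nu).
\end{equation}

\begin{lemma}\label{lem:roll}
The form $R\,df$ is closed if and only if $P\cdot\nu=0$ on the axis and
\begin{equation}\label{eq:S}
\begin{cases}
Q\cdot\nu=0,\\
Q\cdot(f_u\times\nu)=P\cdot(f_v\times\nu),\\
Q\cdot(\nu_u+P\times\nu)=P\cdot\nu_v.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The second equation is the $\nu$-component of \eqref{eq:closed}.
Suppose \eqref{eq:closed} holds. Its inner products with $f_u$ and $f_v$
give $P\cdot\nu=Q\cdot\nu=0$ at regular points, and so everywhere.
The third equation then follows from \eqref{eq:key}.

Conversely, the first and third equations and \eqref{eq:key} give
$(P\cdot\nu)_v=0$, so $P\cdot\nu=0$ everywhere. Now $P,Q,f_u,f_v$ are all
perpendicular to $\nu$. Hence both sides of \eqref{eq:closed} are parallel
to $\nu$, and they agree by the second equation.
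\end{proof}

The system \eqref{eq:S} is linear in $Q$. Since
$\nu\times(f_u\times\nu)=f_u$, its determinant is
\begin{equation}\label{eq:Delta}
\Delta=f_u\cdot(\nu_u+P\times\nu)=Rf_u\cdot(R\nu)_u.
\end{equation}
The vector $f_v$ does not appear here, which is why the singular points
cause no difficulty. We use the following standard fact.

\begin{fact}[Cauchy--Kowalevski, see \cite{KP}]\label{fact:CK}
Let $w_0(u)$ be an $\R^n$-valued real analytic germ at $u_0$, and let
$\Phi$ be an $\R^n$-valued real analytic germ at
$(u_0,0,w_0(u_0),w_0'(u_0))$. Then exactly one real analytic germ $w$ at
$(u_0,0)$ satisfies $w_v=\Phi(u,v,w,w_u)$ and $w(u,0)=w_0(u)$.
\end{fact}

\begin{theorem}\label{thm:bend}
Let $f$ be a generalized cuspidal edge with singular curvature $\kappa_s$,
and let $\Gamma:J\to\R^3$ be a unit speed curve with
$|\Gamma''|>|\kappa_s|$. Then exactly two generalized cuspidal edges have
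edge $\Gamma$ and first fundamental form $ds^2_f$. Both have singular
curvature $\kappa_s$, and their cuspidal angles are
$\pm\arccos(\kappa_s/|\Gamma''|)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:R} and the Poincar\'e lemma, these maps correspond
bijectively to the fields $R$ such that $R\,df$ is closed and
$Rf_u=\Gamma'$ on the axis. Under the latter condition, choosing $R(u,0)$
amounts to choosing the unit vector field $\mb y:=R\mb x$ perpendicular to
$\Gamma'$, which will be the new cuspidal direction. Differentiating
$\Gamma'=Rf_u$ and using $f_u\times\mb x=\nu$, we get
\begin{equation}\label{eq:ini}
\Gamma''\cdot\mb y=(f_{uu}+P\times f_u)\cdot\mb x=\kappa_s+P\cdot\nu.
\end{equation}
So $P\cdot\nu$ vanishes on the axis if and only if
$\Gamma''\cdot\mb y=\kappa_s$. This leaves exactly two fields $\mb y$,
those with the stated angles.

By Lemma \ref{lem:roll}, it remains to show that \eqref{eq:S} has a unique
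solution for each of these two initial values $R(u,0)$. On the axis,
$R\nu=\Gamma'\times\mb y$, and so
\[
\Delta=\Gamma'\cdot(R\nu)'=-\Gamma''\cdot(\Gamma'\times\mb y),
\qquad \Delta^2=|\Gamma''|^2-\kappa_s^2>0.
\]
Hence, near the initial data, Cramer's rule puts \eqref{eq:S} in the form
$Q=\Psi(u,v,P)$ with $\Psi$ real analytic. In local coordinates $w$ of
$\SO(3)$, we have $P=A(w)w_u$ and $Q=A(w)w_v$ for an invertible matrix
$A(w)$. So the system is
\[
w_v=A(w)^{-1}\Psi\bigl(u,v,A(w)w_u\bigr).
\]
Fact \ref{fact:CK} gives a unique solution near each point of the axis.
By uniqueness, these solutions fit together along the axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Apply Theorem \ref{thm:bend} with $\Gamma(u)=f(u,0)$. One of the two maps
is $f$; let $\check f$ be the other. This defines an involution of
$\mc G_*(C)$ satisfying (i) and (iii). Since $\sin\theta\ne0$, the
cuspidal directions of $f$ and $\check f$ differ at each point of $C$,
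so the two maps are not right equivalent. Taking
$\phi=\operatorname{id}$, we obtain (ii).

For a germ at $o$, choose coordinates with $f(u,0)=\mb c(u)$ and shrink
$J$. Then $\check f$ is the only generalized cuspidal edge germ, other
than $f$, which has the metric $ds^2_f$ and agrees with $f$ on the singular
set. So it is independent of these choices. For a cuspidal edge, the dual
in \cite{NUY} has these properties, and therefore equals $\check f$.
\end{proof}

We define the \emph{type} of $f\in\mc G_*(C)$ to be the element
$t(f):=(\sigma,\epsilon)$ of the group $\{\pm1\}^2$, where
$f(u,0)=\mb c(\sigma u)$ and $\epsilon$ is the sign of $\kappa_\nu$.
An isometry $\phi$ between two members of $\mc G(C)$ preserves arc length
on the axis, so $\phi(u,0)=(\sigma_\phi u,0)$ with $\sigma_\phi=\pm1$.
Similarly, $T\mb c(u)=\mb c(\sigma_Tu)$ if $T\in\OO(3)$ preserves $C$.
Passing from $f$ to $T\circ f\circ\phi$ replaces $(\gamma',\mb x,\gamma'')$
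by $(\sigma_\phi T\gamma',T\mb x,T\gamma'')$, evaluated at $\sigma_\phi u$.
Therefore
\begin{equation}\label{eq:type}
t(T\circ f\circ\phi)=(\sigma_T,\det T)\,(\sigma_\phi,\sigma_\phi)\,t(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{II}]
Since $f$ is admissible, Theorem \ref{thm:bend} applies to both curves
$\Gamma(u)=\mb c(\pm u)$. Thus the set
\[
\mc F:=\{g\in\mc G(C)\,;\,ds^2_g=ds^2_f\}
\]
consists of four admissible maps, one of each type. On $\mc F$, the map
$\mc I_C$ multiplies the type by $(1,-1)$. Define $\mc I^*_C$ to multiply
it by $(-1,1)$. These are commuting involutions, which proves (2).
By \eqref{eq:type}, a right equivalence multiplies the type by $(1,1)$ or
$(-1,-1)$, so $f_*$ is an isomer of $f$. It is not faithful, because
$f_*(u,0)=f(-u,0)$. This proves (1). If $ds^2_g=\phi^*ds^2_f$, then
$g\circ\phi^{-1}\in\mc F$, which proves (4).

A generic germ at $o$ is admissible once $J$ is small enough.
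By \eqref{eq:type}, another choice of coordinates multiplies all four
types by the same element, and so leads to the same involutions.
This gives (3), and (4) for germs.
\end{proof}

\begin{remark}
The construction of $R$ used only that $f$ has a unit normal field and a
dense regular set, and that $|f_u|=1$ on the axis, with $\kappa_s$ read as
$\det(f_u,f_{uu},\nu)$. So it applies equally to regular surfaces and to
degenerate singularities such as $m$-type edges. A classification of the
isomers of the latter has been announced by Iino \cite{I}.
\end{remark}

\section{Congruences among isomers}\label{sec:count}

We need two known properties of cuspidal edges, and include their proofs.
The first is from \cite{MSUY}, and the second is a special case of
Zakalyukin's lemma (cf.\ \cite{KRSUY}).

Let $K$ be the Gaussian curvature of $f$ and set $\lambda:=v|N|$.
The function $\lambda K=\det(\nu,\nu_u,\nu_v)$ extends across the axis.
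By the Theorema Egregium, it depends only on $ds^2_f$.

\begin{lemma}\label{lem:ce}
A generic generalized cuspidal edge has a cuspidal edge point at $(u,0)$
if and only if $\lambda K\ne0$ there.
\end{lemma}

\begin{proof}
Whether $(f,\nu)$ is an immersion does not depend on the coordinates of
the source and target. For \eqref{eq:model}, it is one at $o$ exactly when
$\alpha(o)\ne0$. In that case, write
$v^3\alpha=v^3\alpha_0(u,v^2)+\alpha_1(u,v^2)$. Replacing $z$ by
$(z-\alpha_1(x,y))/\alpha_0(x,y)$ gives $(u,v^2,v^3)$. So the cuspidal edge
points are the points of the axis where $(f,\nu)$ is an immersion.

After the shear \eqref{eq:shear}, we have $f_v=\mb 0$ and
$\nu_v\cdot f_u=-\nu\cdot f_{uv}=0$ on the axis. Hence $\nu_v=m\mb x$ for
a function $m(u)$, and $(f,\nu)$ is an immersion exactly where $m\ne0$.
Finally, $\lambda K=m\,\nu_u\cdot f_u=-m\kappa_\nu$ on the axis.
\end{proof}

\begin{lemma}\label{lem:Z}
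Two cuspidal edges $f,g\in\mc G(C)$ are congruent if and only if
$g=T\circ f\circ\phi$ for a diffeomorphism $\phi$ and some $T\in\OO(3)$
preserving $C$.
\end{lemma}

\begin{proof}
Suppose $T(f(U))=g(U')$. Then $\phi:=(T\circ f)^{-1}\circ g$ is a
homeomorphism. It is analytic over the regular points of $f$. Near a
singular point, take coordinates with $T\circ f=(u,v^2,v^3)$. The
components of $g$ then satisfy $g_3^2=g_2^3$. By unique factorization of
convergent power series, $g_2$ divides $g_3$, so $\phi=(g_1,g_3/g_2)$ is
analytic. So is $\phi^{-1}$, by symmetry. Since $\phi$ fixes $o$ and
preserves the singular set and its arc length, it preserves the axis,
and $T(C)=C$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
For $g\in\mc F$, the map $g\circ\phi$ lies in $\mc F$ exactly when $\phi$
preserves $ds^2_f$. If such a $\phi$ has $\sigma_\phi=1$, then
$f\circ\phi$ has the type of $f$. So $f\circ\phi=f$, and
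$\phi=\operatorname{id}$ because $f$ is injective (this step is as in
\cite[Section 2]{Knot}). Hence every symmetry of $ds^2_f$ multiplies the
types by $(-1,-1)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
By Lemma \ref{lem:ce}, all members of $\mc F$ are cuspidal edges.
By Lemma \ref{lem:Z} and \eqref{eq:type}, their congruence classes
correspond to the cosets of the subgroup $H\subset\{\pm1\}^2$ generated by
\[
\begin{array}{cl}
(1,-1)&\text{if $C$ has a trivial symmetry},\\
(-1,1)&\text{if $C$ has a positive symmetry},\\
(-1,-1)&\text{if $C$ has a negative symmetry or $ds^2_f$ has a symmetry}.
\end{array}
\]
Here we used that, since $\kappa>0$, a trivial symmetry is precisely the
reflection in a plane containing $C$. Thus $N_f=4/|H|$, which gives (1)
and (2). Moreover, $N_f=1$ if and only if at least two of the three lines
apply. A curve with both a positive and a negative symmetry is planar,
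since their product is a trivial symmetry. So the possibilities are
exactly (a), (b) and (c).
\end{proof}

\section{Realization of Kossowski metrics}\label{sec:K}

In \cite{HNSUY}, Theorems I and II are deduced from a version of
Theorem \ref{thm:bend} in which only a metric is given. We did not need it,
but it follows from the same argument.

A positive semi-definite metric $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$ is a
\emph{Kossowski metric} if each singular point has the following two
properties (cf.\ \cite{K,HHNSUY}). First, $EG-F^2=\lambda^2$ nearby, with
$d\lambda\ne0$. Second, $E_v=2F_u$ and $G_u=G_v=0$ at that point, in any
coordinates for which $\partial_v$ is null there.

Suppose that the axis consists of singular points and that $E(u,0)=1$.
After the shear \eqref{eq:shear} with $\eta=F(u,0)$, the vector
$\partial_v$ is null along the axis, so $F=G=E_v=0$ there. We choose
$\lambda$ with $\lambda_v>0$. The singular curvature of $ds^2$ is then
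\[
\kappa_s:=\left.\frac{2F_{uv}-E_{vv}}{2\lambda_v}\right|_{v=0}
\]
(cf.\ \cite[Proposition 1.8]{SUY}). A singular point is
\emph{non-parabolic} if $\lambda K$ has a non-zero limit there.

\begin{theorem}[{\cite[Theorem 3.8]{HNSUY}}]
Let $ds^2$ be such a metric, and let $\Gamma:J\to\R^3$ be a unit speed
curve with $|\Gamma''|>|\kappa_s|$. Then exactly two generalized cuspidal
edges have edge $\Gamma$ and first fundamental form $ds^2$. Their cuspidal
angles are $\pm\arccos(\kappa_s/|\Gamma''|)$, and their cuspidal edge
points are the non-parabolic points of $ds^2$.
\end{theorem}

In particular, their limiting normal curvatures are opposite. For
$\Gamma=\mb c$ they are faithful isomers of each other, as in the proof of
Theorem \ref{I}.

\begin{proof}
We replace $f_u$, $f_v$ and $\nu$ by
\[
a:=(\sqrt E,0,0),\qquad b:=(F,\lambda,0)/\sqrt E,\qquad \nu:=(0,0,1).
\]
Then $|a\,du+b\,dv|^2=ds^2$ and $a\times b=\lambda\nu$, which is all that
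the proof of Corollary \ref{cor:R} uses. So we look for the fields $R$ with
$R(a\,du+b\,dv)$ closed and $Ra=\Gamma'$ on the axis.

The vector $a_v-b_u$ lies in $\nu^\perp$ and vanishes on the axis.
Expanding $(a_v-b_u)/v$ in the basis $\nu\times a$, $\nu\times b/v$ of
$\nu^\perp$, we find analytic functions $p,q$ with
\[
a_v-b_u=p\,\nu\times b-q\,\nu\times a.
\]
The first component reads $(\sqrt E)_v-(F/\sqrt E)_u=-p\lambda/\sqrt E$,
and its $v$-derivative on the axis gives $p(u,0)=\kappa_s(u)$.
The closedness condition is now
\[
(Q-q\nu)\times a=(P-p\nu)\times b.
\]
Repeat the proof of Lemma \ref{lem:roll} with $P\cdot\nu-p$ and
$Q\cdot\nu-q$ in place of $P\cdot\nu$ and $Q\cdot\nu$. It shows that this
condition is equivalent to $P\cdot\nu=p$ on the axis, together with
\[
Q\cdot\nu=q,\qquad Q\cdot(a\times\nu)=P\cdot(b\times\nu),\qquad
Q\cdot(P\times\nu)=q_u-p_v.
\]
The determinant of this system is $Ra\cdot(R\nu)_u$, as in
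\eqref{eq:Delta}. Since $a$ is constant on the axis, \eqref{eq:ini} becomes
$\Gamma''\cdot\mb y=P\cdot\nu$ for $\mb y:=R(\nu\times a)$. So the initial
condition is again $\Gamma''\cdot\mb y=\kappa_s$, and the rest of the proof
of Theorem \ref{thm:bend} applies unchanged. The last assertion follows
from Lemma \ref{lem:ce}.
\end{proof}

\end{document}
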